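\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathcal P}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Mahler volumes in dimension three via Borsuk--Ulam and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Iriyeh and Shibata that a symmetric convex body in $\R^3$ has volume product at least $32/3$, with equality only for linear images of the cube and the octahedron. Their equipartition theorem is deduced from the classical Borsuk--Ulam theorem, applied on a sphere of symmetric matrices. The inequality then follows from Cauchy's projection formula, with no partition of the polar body. No approximation is used, so the equality cases can be read off from the same computation.
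\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K\subset\R^n$ is a \emph{symmetric convex body}: a compact convex set with interior points such that $K=-K$. It is the unit ball of a norm $\|\cdot\|_K$, and the dual unit ball is the \emph{polar body}
$K^\circ=\{y:\langle x,y\rangle\le 1\text{ for all }x\in K\}$.
We denote by $|M|$ the volume of a convex set $M$ within its affine hull. The \emph{volume product}
\[
\Pp(K)=|K|\,|K^\circ|
\]
does not change under invertible linear maps. For a central section of $K$, the polar and the volume product are taken inside the subspace that it spans.

Ellipsoids maximize $\Pp$, by the Blaschke--Santal\'o inequality. Mahler \cite{Mah2} conjectured that the minimum is $4^n/n!$, the value at the cube $B_\infty^n$ and at its polar $B_1^n$, and he settled the planar case \cite{Mah1}. The bound was later obtained for unconditional bodies \cite{SR,Meyer}, for zonoids \cite{Reisner,GMR}, near the cube \cite{NPRZ}, and in general up to an exponential factor \cite{BM}; see the survey \cite{FMZ}. Dimension three is due to Iriyeh and Shibata.

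\begin{thm}[\cite{IS}]\label{thm:main}
Every symmetric convex body $K\subset\R^3$ satisfies
\[
|K|\,|K^\circ|\ge\frac{32}{3},
\]
with equality exactly when $K$ or $K^\circ$ is a parallelepiped.
\end{thm}

We know of three later proofs. Fradelizi, Hubard, Meyer, Rold\'an-Pensado and Zvavitch \cite{FHMRZ} shortened the original one. They obtain an equipartition of $K$ by equivariant transversality, carry it over to $K^\circ$ for smooth $K$, and apply Stokes' theorem to the curved pieces. Their equality case requires a compactness argument and new partitions of $K^\circ$. Chen, Li, Xi and Xu \cite{CLXX1,CLXX2} deform polytopes along shadow flows and use Euler's formula. Their argument rests on the convexity and rigidity theorem of Meyer and Reisner \cite{MR}, and it reaches general bodies by approximation, so equality among those needs a further argument. Finally, a preprint of OpenAI \cite{OAI} treats all dimensions by means of a conformal map and a holomorphic mass estimate, and relies for equality on the Hansen--Lima classification of normed spaces with a ball intersection property.

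The present note keeps the strategy of \cite{IS,FHMRZ}, which is to equipartition $K$ and then use an estimate of Meyer \cite{Meyer} in each octant. What we contribute is a simpler way through each of the three stages. In Section~\ref{sec:equipart} the ordinary Borsuk--Ulam theorem replaces the degree and transversality arguments. In Section~\ref{sec:main} one application of Cauchy's formula replaces all the work on the polar body. This step is valid for arbitrary convex bodies, and in Section~\ref{sec:equality} we use this to identify the minimizers directly. Only textbook results are assumed; in particular, the planar theorem and its equality case are proved along the way.

\section{The equipartition theorem}\label{sec:equipart}

Let $e_1,\dots,e_n$ be the standard basis and put $K_i=K\cap e_i^\perp$. We call $K\subset\R^n$ \emph{equipartitioned} if, for every closed coordinate orthant $O$,
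\[
|K\cap O|=2^{-n}|K|\qquad\text{and}\qquad |K_i\cap O|=2^{1-n}|K_i|\quad(1\le i\le n).
\]
This property survives rescaling and permuting the coordinates. For $n=2$ the second condition is automatic, so the sections $K_i$ of an equipartitioned body in $\R^3$ are themselves equipartitioned.

Every planar symmetric body is equipartitioned in suitable linear coordinates, and \emph{the first axis may be prescribed}. Indeed, as the second axis makes a half-turn starting from the first, the area of the sector between them grows continuously from $0$ to $|K|/2$. The statement in dimension three, a relative of Hadwiger's theorem \cite{Had}, comes from \cite{IS}; see also \cite[Theorem 2]{FHMRZ}.

\begin{thm}\label{thm:equipart}
Every symmetric convex body in $\R^3$ has an equipartitioned image under an invertible linear map.
\end{thm}

The topology is contained in the next lemma. Recall the Borsuk--Ulam theorem \cite{Mat}: a continuous map $S^4\to\R^4$ takes the same value at some pair of antipodal points. Let $V$ be the set of orthonormal pairs $(p,q)$ in $\R^3$.

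\begin{lemma}\label{lem:BU}
If $\Phi:V\to\R^3$ is continuous and satisfies $\Phi(q,p)=\Phi(p,q)$ and $\Phi(p,-q)=-\Phi(p,q)$, then $\Phi$ has a zero.
\end{lemma}

\begin{proof}
The real symmetric $3\times3$ matrices $S$ with $\tr S=0$ and $\tr S^2=2$ form a Euclidean $4$-sphere $\Sigma$. Its closed subset $Z=\{S\in\Sigma:\det S=0\}$ consists of the symmetric matrices with eigenvalues $1,-1,0$. The matrix $pq^{T}+qp^{T}$ has these eigenvalues, with eigenvectors $p+q$, $p-q$, $p\times q$. So $(p,q)\mapsto pq^{T}+qp^{T}$ maps the compact space $V$ onto $Z$, with fibres $\{\pm(p,q),\pm(q,p)\}$. By hypothesis $\Phi$ is constant on these fibres and induces a continuous odd map $\Psi:Z\to\R^3$.

Extend $\Psi$ continuously to $\Sigma$ by Tietze's theorem. The Borsuk--Ulam theorem for $(\Psi,\det):\Sigma\to\R^4$ gives $S$ with $\det S=\det(-S)$ and $\Psi(S)=\Psi(-S)$. The first equation says that $S\in Z$, and the second then says that $\Psi(S)=0$.
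\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equipart}]
Write $\sigma_a(x)=\sign\langle a,x\rangle$. For a basis $a,b,c$ of $\R^3$, consider the volume and area integrals
\[
I(a,b)=\int_K\sigma_a\sigma_b,\qquad I_c(a,b)=\int_{K\cap c^\perp}\sigma_a\sigma_b .
\]
Both are symmetric in $a,b$ and odd in each of them, and $I_{-c}=I_c$. They depend continuously on the basis, by polar coordinates and dominated convergence. It is enough to find a basis for which
\begin{align}
I(a,b)=I_b(a,c)=I_a(b,c)&=0,\label{eq:first}\\
I(b,c)=I(a,c)=I_c(a,b)&=0.\label{eq:second}
\end{align}
To see this, expand the products $(1\pm\sigma_a)(1\pm\sigma_b)(1\pm\sigma_c)$ on $K$, and the corresponding products of two factors on each section. Terms of odd degree integrate to zero since $K=-K$, and those of degree two do so by \eqref{eq:first} and \eqref{eq:second}. Hence $K$ is equipartitioned in the coordinates $\langle a,x\rangle,\langle b,x\rangle,\langle c,x\rangle$.

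As in \cite{FHMRZ}, three of the six equations can be solved by monotonicity. Given $(p,q)\in V$, consider the bases
\[
a=p\cos\theta+q\sin\theta,\qquad b=p\cos\theta-q\sin\theta,\qquad c=p\times q-sa-tb,
\]
where $0<\theta<\pi/2$ and $s,t\in\R$. Since
$\sigma_a\sigma_b=\sign\big(\langle p,x\rangle^2\cos^2\theta-\langle q,x\rangle^2\sin^2\theta\big)$,
the integral $I(a,b)$ decreases strictly in $\theta$ from $|K|$ to $-|K|$. Fix the unique $\theta$ at which it vanishes. Almost everywhere on the plane $b^\perp$ we have
\[
\sigma_a\sigma_c=\sign\left(\frac{\langle p\times q,x\rangle}{\langle a,x\rangle}-s\right).
\]
So $I_b(a,c)$ does not depend on $t$, and it decreases strictly in $s$ from $|K\cap b^\perp|$ to $-|K\cap b^\perp|$. It vanishes for a unique $s$. Likewise $I_a(b,c)=0$ determines $t$.

Thus exactly one basis $(a,b,c)$ of this form satisfies \eqref{eq:first}. It depends continuously on $(p,q)$, because each of $\theta,s,t$ is the zero of a jointly continuous, strictly monotone function. By uniqueness, the basis attached to $(q,p)$ is $(a,-b,-c)$, and the basis attached to $(p,-q)$ is $(b,a,-c)$. The vector
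\[
\Phi(p,q)=I(b,c)\,a+I(a,c)\,b+I_c(a,b)\,c
\]
is unchanged by the first substitution and changes sign under the second. By Lemma~\ref{lem:BU} it vanishes for some $(p,q)$, and this gives \eqref{eq:second}.
\end{proof}

\begin{remark}
Statements like Lemma~\ref{lem:BU}, about equivariant maps on orthonormal frames, go back to Rattray and Makeev; see \cite{BK,Musin} and the dihedral version in \cite{FHMRZ}. The set $Z$ is Cartan's model of the flag manifold of $\R^3$. The point of the proof above is that $Z$ is cut out of a sphere by a single odd equation. We have not seen this used for equipartitions before.
\end{remark}

\section{Mahler's inequality in dimensions two and three}\label{sec:main}

A convex body $M\subset\R^n$ has a unique outer unit normal $\nu_M(z)$ at almost every boundary point $z$. Let $P_i$ be the orthogonal projection onto $e_i^\perp$. We use the cone formula for volume, valid for every $x\in\R^n$, and Cauchy's projection formula (see \cite[Chapter 5]{Sc}):
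\begin{equation}\label{eq:classical}
n|M|=\int_{\partial M}\langle z-x,\nu_M(z)\rangle\,dz,\qquad
2|P_iM|=\int_{\partial M}|\langle e_i,\nu_M(z)\rangle|\,dz .
\end{equation}
Here $dz$ is surface measure. We also recall that $P_iK^\circ$ is the polar of $K_i$ in $e_i^\perp$.

The first half of the next proof is Meyer's estimate \cite{Meyer}, as used in \cite{IS,FHMRZ}, with its error term kept. The use of Cauchy's formula in the second half is in the spirit of the proof for zonoids in \cite{GMR}.

\begin{proposition}\label{prop:key}
If $K\subset\R^n$, $n\ge2$, is equipartitioned, then
\begin{equation}\label{eq:key}
\Pp(K)\ge\frac{4}{n^2}\sum_{i=1}^n\Pp(K_i).
\end{equation}
\end{proposition}

\begin{proof}
Define the norm
\[
N(x)=\frac{2}{n|K|}\sum_{i=1}^n|K_i|\,|x_i| .
\]
Let $x\in K$, and let $O$ be a closed orthant containing $x$. Apply the cone formula to $M=K\cap O$. On the face $K_i\cap O$ the integrand equals $|x_i|$, so
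\[
\frac{n|K|}{2^n}=\sum_{i=1}^n\frac{|K_i|}{2^{n-1}}\,|x_i|+\int_{O\cap\partial K}\langle z-x,\nu_K(z)\rangle\,dz .
\]
Equivalently,
\begin{equation}\label{eq:deficit}
1-N(x)=\frac{2^n}{n|K|}\int_{O\cap\partial K}\langle z-x,\nu_K(z)\rangle\,dz .
\end{equation}
The integrand is nonnegative because $x\in K$. Hence $N\le1$ on $K$, that is, $N\le\|\cdot\|_K$.

Now let $\nu=\nu_{K^\circ}$, so that $\langle y,\nu(y)\rangle=\max_{w\in K^\circ}\langle w,\nu(y)\rangle=\|\nu(y)\|_K$. The two formulas \eqref{eq:classical} for $M=K^\circ$ give
\begin{equation}\label{eq:cauchy}
n|K^\circ|=\int_{\partial K^\circ}\|\nu(y)\|_K\,dy\ \ge\ \int_{\partial K^\circ}N(\nu(y))\,dy=\frac{4}{n|K|}\sum_{i=1}^n|K_i|\,|P_iK^\circ| ,
\end{equation}
which is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
A symmetric segment has volume product $4$. Every planar symmetric body $L$ can be equipartitioned, so \eqref{eq:key} gives $\Pp(L)\ge4+4=8$. By Theorem~\ref{thm:equipart} we may assume that $K\subset\R^3$ is equipartitioned, and then
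\begin{equation}\label{eq:chain}
\Pp(K)\ge\frac49\big(\Pp(K_1)+\Pp(K_2)+\Pp(K_3)\big)\ge\frac49\cdot24=\frac{32}{3}. \qedhere
\end{equation}
\end{proof}

\begin{remark}
In any dimension, \eqref{eq:key} passes Mahler's bound from the coordinate sections to an equipartitioned body. This recovers \cite[Proposition 2]{FHMRZ} and, by induction, the inequality for unconditional bodies.
\end{remark}

\section{The equality case}\label{sec:equality}

We first record what equality in Proposition~\ref{prop:key} says about extreme points. A \emph{facet} is a face of dimension $n-1$.

\begin{lemma}\label{lem:extreme}
Suppose that $K\subset\R^n$ is equipartitioned and that equality holds in \eqref{eq:key}. Let $x$ be an extreme point of $K$.
\begin{enumerate}
\item[(a)] If $x$ lies on the $i$-th axis, then $K=\conv(K_i\cup\{\pm x\})$.
\item[(b)] If $x$ lies in a closed orthant $O$, then $x$ belongs to every facet of $K$ that meets the interior of $O$.
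\end{enumerate}
\end{lemma}

\begin{proof}
Consider the compact set $E=\{u\in K:N(u)=1\}$. Equality in \eqref{eq:cauchy} shows that, for almost every $y\in\partial K^\circ$, the point $u=\nu(y)/\|\nu(y)\|_K$ lies in $E$. It satisfies $\langle u,y\rangle=1$. So the support functions of $E$ and $K$ agree on a dense subset of $\partial K^\circ$, and hence everywhere. Therefore $K=\conv E$, and every extreme point $x$ has $N(x)=1$.

In (a) this reads $|K|=\frac2n|K_i|\,|x_i|$. The right side is the volume of the double cone $\conv(K_i\cup\{\pm x\})\subset K$, so the two bodies coincide. In (b), the integrand of \eqref{eq:deficit} must vanish almost everywhere. A facet that meets the interior of $O$ does so in a set of positive area, on which the integrand is the distance from $x$ to the hyperplane of the facet. So this distance is zero.
\end{proof}

It follows that \emph{a planar symmetric body $L$ with $\Pp(L)=8$ is a parallelogram}: equipartition $L$ with the first axis through an extreme point, and apply (a).

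Below we repeatedly use the fact that a supporting plane of $K$ through an interior point of a segment in $K$ contains the whole segment. In particular, every segment in $\partial K$ lies in a supporting plane. As in \cite{IS,FHMRZ}, we distinguish cases according to the position of the vertices of the coordinate sections.

\begin{proof}[Proof of the equality case in Theorem \ref{thm:main}]
If $K$ or $K^\circ$ is a parallelepiped, then $\Pp(K)=|B_\infty^3|\,|B_1^3|=8\cdot\frac43$.

Conversely, let $\Pp(K)=32/3$. We may assume that $K$ is equipartitioned and that $e_1,e_2,e_3\in\partial K$. By \eqref{eq:chain}, equality holds in \eqref{eq:key} for $K$, and $\Pp(K_i)=8$ for each $i$. So each $K_i$ is an equipartitioned parallelogram, for which equality also holds in \eqref{eq:key}.

Let $\{i,j,k\}=\{1,2,3\}$, and call $K_i$ a \emph{diamond} if $K_i=\conv\{\pm e_j,\pm e_k\}$. By Lemma~\ref{lem:extreme}(a) applied to $K_i$, this happens as soon as $e_j$ or $e_k$ is a vertex of $K_i$. Among the three sections, either two are diamonds or two are not. Permuting the coordinates, we may take these two to be $K_1$ and $K_2$.

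\medskip
\noindent\textbf{Case 1.} \emph{If $K_1$ and $K_2$ are diamonds, then $K^\circ$ is a parallelepiped.}

The convex set $G=\{y\in K^\circ:y_3=1\}$ parametrizes the supporting planes of $K$ at $e_3$. It lies in the square $[-1,1]^2\times\{1\}$, because $\pm e_1,\pm e_2\in K$. It meets all four sides of this square, because the segments $[e_3,\pm e_1]$ and $[e_3,\pm e_2]$ lie in $\partial K$.

If $G$ is two-dimensional, then $e_3$ is the only common point of three supporting planes, so it is an extreme point. By (a), $K$ is a double cone over the parallelogram $K_3$, hence a linear image of $B_1^3$. Otherwise $G$ is a segment meeting all four sides, hence a diagonal, and it contains a corner $(\pm1,\pm1,1)$. Since $K\supset B_1^3$, the bodies $K$ and $B_1^3$ then coincide in the corresponding octant. The equipartition gives $|K|=|B_1^3|$, so $K=B_1^3$.

\medskip
\noindent\textbf{Case 2.} \emph{If neither $K_1$ nor $K_2$ is a diamond, then $K$ is a parallelepiped.}

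Now $e_3$ is an interior point of a side of $K_1$ and of a side of $K_2$. These sides lie in different coordinate planes and are transversal to the third axis, so they are not parallel. A supporting plane at $e_3$ contains both, and therefore cuts out a facet $F$ with $e_3$ in its relative interior. This facet meets the interiors of all four upper octants. By (b), $F$ contains every extreme point of $K$ with $x_3\ge0$, and by symmetry $-F$ contains every one with $x_3\le0$. Since $F$ and $-F$ are disjoint, it follows that
\[
F\subset\{x_3>0\}\qquad\text{and}\qquad K=\conv\big(F\cup(-F)\big).
\]

Choose two pairs of opposite supporting planes of $K$ containing the four sides of $K_3$. A point $z\in\partial K$ outside $F\cup(-F)$ is an interior point of a segment from $F$ to $-F$, and this segment must lie in $\partial K$. The segment crosses $e_3^\perp$ at one of its interior points, which is on a side of $K_3$. So the whole segment, including $z$, lies in one of the four chosen planes. Together with the planes of $F$ and $-F$, we have covered $\partial K$ by three pairs of opposite supporting planes. Thus $K$ is the intersection of three slabs, that is, a parallelepiped.
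\end{proof}

\begin{remark}
The stability estimate \cite[Theorem 3]{FHMRZ} is deduced there, by compactness, from Theorem~\ref{thm:main} and the local result of \cite{NPRZ}. That deduction does not depend on how Theorem~\ref{thm:main} is proved, and we do not repeat it.
\end{remark}

\end{document}
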